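\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CW}{\mathcal{C}^\infty_{\W}}
\newcommand{\BC}{\mathcal{BC}^\infty}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Lin}{\mathrm{L}}
\newcommand{\DiffW}{\mathrm{Diff}_{\W}(X)}
\newcommand{\EndW}{\mathrm{End}_{\W}(X)}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\norm}[1]{\lVert #1\rVert}

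\title{Weighted diffeomorphism groups of Banach spaces:\\ regularity from inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Walter's theorem that the weighted diffeomorphisms of a Banach space $X$ form a regular Lie group, for every set of weights containing the constant function $1$. The smoothness of composition and of inversion is read off from one mean value identity. Regularity then follows from the smoothness of inversion, applied on the Banach space of $C^1$-paths in $X$.

\medskip
\noindent\emph{Mathematics Subject Classification}: Primary 58D05; Secondary 22E65, 46E40, 46T10.
\end{abstract}

\section{Introduction}

To obtain a Lie group of diffeomorphisms of a non-compact space, one has to control the diffeomorphisms at infinity. On a Banach space $X$, this can be done with a set $\W$ of weights $f\colon X\to\overline{\R}:=\R\cup\{\pm\infty\}$. Let $\CW(X,X)$ be the space of smooth maps $\gamma\colon X\to X$ for which all the functions $|f|\,\norm{D^k\gamma}$ with $f\in\W$ and $k\ge0$ are bounded. Let $\DiffW$ be the set of smooth diffeomorphisms $g$ of $X$ such that $g-\id$ and $g^{-1}-\id$ lie in $\CW(X,X)$. The polynomial weights on $\R^n$, for instance, give the diffeomorphisms that differ from the identity by a Schwartz function.

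The following result is due to B.~Walter \cite{Wal12}. We give a new proof of it (see Theorems~\ref{thm:lie} and~\ref{thm:regular}).

\begin{thm*}
For every Banach space $X$ and every $\W\subseteq\overline{\R}^X$ with $1_X\in\W$, the set $\DiffW$ is a regular Lie group modelled on $\CW(X,X)$, with the global chart $g\mapsto g-\id$.
\end{thm*}

No continuity, growth or countability condition is imposed on the weights. The proof uses only elementary differential calculus and the inverse function theorem for Banach spaces. It rests on two observations.

The first is that the mean value identity
\[
 \gamma\circ(\id+\eta+\delta)-\gamma\circ(\id+\eta)=S(\gamma,\eta,\delta)\cdot\delta
\]
controls inversion as well as composition. The factor $S$ is estimated without weights, and the weight is carried by $\delta$. For each of the two operations, this identity gives in turn the weighted bounds, the continuity and the derivative.

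The second is that regularity needs no theory of differential equations in function spaces. A path $z$ is the integral curve starting at $x$ of a time-dependent vector field $p$ if and only if
\[
 z+(\Lambda p)(z)=\text{the constant path }x,
 \qquad\text{where}\quad (\Lambda p)(z)(t)=-\int_0^t p_s(z(s))\,ds .
\]
For a suitable norm and suitable weights on the path space $Z=C^1([0,1],X)$, the map $\id+\Lambda p$ is itself a weighted diffeomorphism of $Z$, and $\Lambda$ is continuous and linear. So the evolution map for $X$ is the inversion map for $Z$, composed with two continuous linear maps.

Let us compare this with earlier work. In \cite[\S\S4.1, 4.2]{Wal12}, composition and inversion are treated by induction through spaces of finitely differentiable maps. Inversion also uses quasi-inversion in algebras of weighted functions, which is derived from a study of analytic superposition operators. Regularity is proved in \cite[\S4.3]{Wal12} by solving a differential equation in each of a family of Banach spaces, extending the solutions with the help of an auxiliary linear equation, proving smooth dependence on parameters, passing to a projective limit and applying a local-to-global principle. None of these steps is needed here. We do keep from \cite{Wal12} the chart, the passage through the monoid of weighted endomorphisms, the use of the mean value theorem to avoid moving the weights, and the deduction of smoothness from a formula for the first derivative. The weighted mapping groups of \cite{Wal12} are not discussed.

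For $X=\R^n$, Michor and Mumford \cite{MM13} gave a shorter treatment of the bounded and the rapidly decreasing diffeomorphisms, along with a Sobolev variant that we do not consider. They use convenient calculus, and they estimate the flow order by order with Gr\"onwall's inequality. Like them, we prove unweighted bounds first and then use that the weighted functions form a module over the bounded ones. For countable $\W$, Gl\"ockner and Suri \cite{GS24} proved the stronger property of $L^1$-regularity, starting from Walter's Lie group structure.

Solving an ordinary differential equation by the implicit function theorem on a space of $C^1$-paths is an idea of Robbin \cite{Rob68}, and exponentially weighted norms on path spaces go back to Bielecki \cite{Bie56}. For ultradifferentiable classes, stability under inversion and stability under solving differential equations are known to be equivalent \cite{RS14}. What appears to be new is to place the Picard operator in the model space of a second weighted diffeomorphism group, so that all weighted estimates for the flow and its smooth dependence on the vector field are inherited from inversion.

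\section{Preliminaries and notation}

We write $\N=\{0,1,\dots\}$. Banach spaces are real; for complex ones the proofs are the same, with a complex variable in the difference quotients of Section~\ref{sec:lie}. A map between Banach spaces is \emph{smooth} if it is infinitely often Fr\'echet differentiable. Its derivatives $D^j\gamma(x)$ are measured in the operator norm. For this calculus we refer to \cite{Die60}.

For maps between locally convex spaces we use the calculus of Bastiani, as in \cite{Wal12}; see also \cite{Mil84,GN26}. A continuous map $F$ on an open set is $C^1$ if the directional derivative $dF(u;v)$ exists everywhere and is continuous in $(u,v)$. It is $C^{r+1}$ if it is $C^1$ and $dF$ is $C^r$, and it is \emph{smooth} if it is $C^r$ for all $r$. Continuous linear and bilinear maps are smooth, and compositions of $C^r$-maps (or of a $C^r$-map with a $C^r$-curve) are $C^r$.

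The space $C([0,1],E)$ of continuous curves in a locally convex space $E$ carries the topology of uniform convergence, and $C^\infty([0,1],E)$ that of uniform convergence of each derivative.

\begin{defi}\label{def:regular}
A Lie group $G$ with Lie algebra $\mathfrak g$ is \emph{regular} if for every $p\in C^\infty([0,1],\mathfrak g)$ the problem
\begin{equation}\label{eq:evol}
 g'(t)=p(t)\cdot g(t),\qquad g(0)=\mathbf 1
\end{equation}
has a smooth solution $g\colon[0,1]\to G$ (which is necessarily unique), and the map $p\mapsto g(1)$ is smooth. The dot denotes the tangent map of right translation.
\end{defi}

Using left translations gives the same notion, since $g$ solves \eqref{eq:evol} if and only if $h(t)=g(t)^{-1}$ solves $h'=h\cdot(-p)$ with $h(0)=\mathbf 1$.

\section{Spaces of weighted functions}

In this section we define the model spaces and record the standard estimates that we need. From now on $X$ and $Y$ are Banach spaces, and a \emph{set of weights} on $X$ is a subset $\W\subseteq\overline\R^X$ that contains $1_X$.

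\begin{defi}
For a smooth map $\gamma\colon X\to Y$, a function $f\colon X\to\overline\R$ and $k\in\N$, put
\[
 \norm{\gamma}_{f,k}:=\max_{j\le k}\ \sup_{x\in X}\,|f(x)|\,\norm{D^j\gamma(x)},
 \qquad \norm{\gamma}_k:=\norm{\gamma}_{1_X,k},
\]
where $\infty\cdot0=0$. For a set of weights $\W$, the space $\CW(X,Y)$ consists of those $\gamma$ for which all $\norm{\gamma}_{f,k}$ with $f\in\W$ and $k\in\N$ are finite. It is topologized by these seminorms. For $\W=\{1_X\}$ we write $\BC(X,Y)$.
\end{defi}

These are the locally convex spaces of \cite{Wal12}. The inclusion $\CW(X,Y)\to\BC(X,Y)$ and the derivative $D\colon\CW(X,Y)\to\CW(X,\Lin(X,Y))$ are clearly continuous and linear.

\begin{lem}\label{lem:basic}
Let $\W$ be a set of weights on $X$, $f\in\W$ and $k\in\N$.
\begin{enumerate}
\item\label{it:product} For $A\in\BC(X,\Lin(X,Y))$ and $\delta\in\CW(X,X)$, the pointwise product satisfies
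\[
 \norm{A\cdot\delta}_{f,k}\le2^k\norm{A}_k\norm{\delta}_{f,k}.
\]
Hence $(A,\delta)\mapsto A\cdot\delta$ is a continuous bilinear map into $\CW(X,Y)$.
\item\label{it:chain} There is a constant $C_k$ such that for $\gamma\in\BC(X,Y)$ and $\eta\in\BC(X,X)$,
\[
 \norm{\gamma\circ(\id+\eta)}_k\le C_k\norm{\gamma}_k(1+\norm{\eta}_k)^k.
\]
\item\label{it:integral} Let $w_s\colon X\to Y$, $s\in[a,b]$, be smooth maps such that $(s,x)\mapsto D^jw_s(x)$ is continuous for each $j$. Then the pointwise integral $\int_a^bw_s\,ds$ is smooth, and
\[
 \Bigl\lVert\int_a^bw_s\,ds\Bigr\rVert_{f,k}\le(b-a)\sup_s\norm{w_s}_{f,k}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (\ref{it:product}) is the Leibniz rule, and (\ref{it:integral}) is differentiation under the integral sign. For (\ref{it:chain}), recall that by repeated use of the chain rule, $D^j(\gamma\circ g)(x)$ is for $j\ge1$ a sum of terms
\begin{equation}\label{eq:chain}
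 D^i\gamma(g(x))\circ\bigl(D^{m_1}g(x)\times\dots\times D^{m_i}g(x)\bigr),
 \qquad m_1,\dots,m_i\ge1,\quad m_1+\dots+m_i=j,
\end{equation}
with suitably permuted arguments. The number of terms depends only on $j$, and exactly one of them has $i=1$. For $g=\id+\eta$ and $1\le m\le k$ we have $\norm{D^mg(x)}\le1+\norm{\eta}_k$, which gives (\ref{it:chain}).
\end{proof}

\section{The Lie group of weighted diffeomorphisms}\label{sec:lie}

In this section we show that composition and inversion are smooth in the chart $g\mapsto g-\id$, and we deduce that $\DiffW$ is a Lie group.

\subsection{Composition}

For $\gamma\in\BC(X,Y)$ and $\eta,\delta\in\BC(X,X)$ we define
\[
 \cc(\gamma,\eta):=\gamma\circ(\id+\eta),\qquad
 S(\gamma,\eta,\delta):=\int_0^1\cc(D\gamma,\eta+s\delta)\,ds,
\]
the integral being taken pointwise. The fundamental theorem of calculus gives
\begin{equation}\label{eq:mv}
 \cc(\gamma,\eta+\delta)-\cc(\gamma,\eta)=S(\gamma,\eta,\delta)\cdot\delta .
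\end{equation}
By Lemma~\ref{lem:basic}\,(\ref{it:chain}) and~(\ref{it:integral}), we have $S(\gamma,\eta,\delta)\in\BC(X,\Lin(X,Y))$ with
\begin{equation}\label{eq:S}
 \norm{S(\gamma,\eta,\delta)}_k\le C_k\norm{\gamma}_{k+1}\bigl(1+\norm{\eta}_k+\norm{\delta}_k\bigr)^k .
\end{equation}

\begin{prop}\label{prop:comp}
Let $X$ and $Y$ be Banach spaces and $\W$ a set of weights on $X$. Then
\[
 \cc\colon\CW(X,Y)\times\CW(X,X)\to\CW(X,Y)
\]
is defined and smooth. Moreover, $S\colon\BC(X,Y)\times\BC(X,X)^2\to\BC(X,\Lin(X,Y))$ is continuous.
\end{prop}

\begin{proof}
By \eqref{eq:mv} we have $\cc(\gamma,\eta)=\gamma+S(\gamma,0,\eta)\cdot\eta$, and this lies in $\CW(X,Y)$ by Lemma~\ref{lem:basic}\,(\ref{it:product}). Since $\cc$ is linear in its first argument, \eqref{eq:mv} also gives
\[
 \cc(\gamma+\gamma_1,\eta+\eta_1)-\cc(\gamma,\eta)
 =\gamma_1+S(\gamma_1,0,\eta+\eta_1)\cdot(\eta+\eta_1)+S(\gamma,\eta,\eta_1)\cdot\eta_1 .
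\]
By \eqref{eq:S} and Lemma~\ref{lem:basic}\,(\ref{it:product}), each summand on the right tends to $0$ in every seminorm $\norm{\cdot}_{f,k}$ as $(\gamma_1,\eta_1)\to0$. So $\cc$ is continuous.

In particular, taking the weight set $\{1_X\}$ and the target $\Lin(X,Y)$, we see that $\cc(D\gamma,\eta+s\delta)\in\BC(X,\Lin(X,Y))$ depends continuously on $(\gamma,\eta,\delta,s)$. As $[0,1]$ is compact, the continuity in $(\gamma,\eta,\delta)$ is uniform in $s$. Hence $S$ is continuous by Lemma~\ref{lem:basic}\,(\ref{it:integral}).

For $t\ne0$, identity \eqref{eq:mv} shows that
\[
 \frac{\cc(\gamma+t\gamma_1,\eta+t\eta_1)-\cc(\gamma,\eta)}{t}
 =\cc(\gamma_1,\eta+t\eta_1)+S(\gamma,\eta,t\eta_1)\cdot\eta_1 .
\]
The right hand side converges in $\CW(X,Y)$ as $t\to0$, and we obtain
\[
 d\cc(\gamma,\eta;\gamma_1,\eta_1)=\cc(\gamma_1,\eta)+\cc(D\gamma,\eta)\cdot\eta_1 .
\]
If $\cc$ is $C^r$ for every $Y$, this formula shows that $d\cc$ is $C^r$, so that $\cc$ is $C^{r+1}$ for every $Y$. Starting from $r=0$, we conclude that $\cc$ is smooth.
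\end{proof}

\subsection{Inversion}

We begin with the classical unweighted statement.

\begin{lem}\label{lem:inverse}
Let $X$ be a Banach space and $\phi\in\BC(X,X)$ with $\norm{D\phi}_0\le\theta<1$. Then $\id+\phi$ is a diffeomorphism of $X$, and
\[
 I(\phi):=(\id+\phi)^{-1}-\id
\]
lies in $\BC(X,X)$. More precisely, $\norm{I(\phi)}_k$ is bounded in terms of $k$, $\theta$ and any upper bound for $\norm{\phi}_k$.
\end{lem}

\begin{proof}
For each $y\in X$ the contraction $x\mapsto y-\phi(x)$ has exactly one fixed point, so $g:=\id+\phi$ is bijective. By the Neumann series, $Dg(x)$ is invertible with $\norm{Dg(x)^{-1}}\le(1-\theta)^{-1}$. Hence $h:=g^{-1}$ is smooth by the inverse function theorem, and $\norm{Dh(x)}\le(1-\theta)^{-1}$. Also, $I(\phi)=-\phi\circ h$ is bounded by $\norm{\phi}_0$.

For $k\ge2$, expand $D^k(g\circ h)=0$ as in \eqref{eq:chain}. The term with $i=1$ is $Dg(h(x))\circ D^kh(x)$. All other terms involve only $D^ig=D^i\phi$ with $2\le i\le k$ and $D^mh$ with $1\le m<k$. Solving for $D^kh(x)$, we get the required bounds by induction on $k$.
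\end{proof}

The weights are now brought in by \eqref{eq:mv}.

\begin{prop}\label{prop:inv}
Let $X$ be a Banach space and $\W$ a set of weights on $X$. Then $I$ is a smooth map from the open set
\[
 U_\W:=\{\phi\in\CW(X,X):\norm{D\phi}_0<1\}
\]
to $\CW(X,X)$.
\end{prop}

\begin{proof}
Let $\phi_0,\phi\in U_\W$. Put $\psi_0:=I(\phi_0)$, $\psi:=I(\phi)$ and $\delta:=\cc(\phi-\phi_0,\psi_0)$; these maps lie in $\BC(X,X)$. We have $(\id+\phi)\circ(\id+\psi_0)=\id+\delta$. Composing with $\id+\psi$ on the left gives $\psi_0=\delta+\cc(\psi,\delta)$. By \eqref{eq:mv}, this means that
\begin{equation}\label{eq:inv}
 I(\phi)-I(\phi_0)=-\delta-S(\psi,0,\delta)\cdot\delta .
\end{equation}
We use this identity three times.

First, let $\phi_0=0$. Then $I(\phi_0)=0$ and $\delta=\phi$, so $I(\phi)\in\CW(X,X)$ by Lemma~\ref{lem:basic}\,(\ref{it:product}).

Second, fix $\phi_0$ and let $\phi\to\phi_0$. Since we now know that $\psi_0\in\CW(X,X)$, Proposition~\ref{prop:comp} shows that $\delta\to0$ in $\CW(X,X)$. For each $k$, Lemma~\ref{lem:inverse} and \eqref{eq:S} bound $\norm{S(\psi,0,\delta)}_k$ for all $\phi$ in a neighborhood of $\phi_0$. Hence \eqref{eq:inv} tends to $0$ in every seminorm $\norm{\cdot}_{f,k}$, and $I$ is continuous.

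Third, let $\phi=\phi_0+t\phi_1$ with $\phi_1\in\CW(X,X)$. Then $\delta=t\,\cc(\phi_1,\psi_0)$. As $t\to0$, the continuity of $I$ and $S$ gives $S(\psi,0,\delta)\to S(\psi_0,0,0)=D\psi_0$. Dividing \eqref{eq:inv} by $t$, we obtain
\[
 dI(\phi_0;\phi_1)=-\cc(\phi_1,I(\phi_0))-D\bigl(I(\phi_0)\bigr)\cdot\cc(\phi_1,I(\phi_0)).
\]
If $I$ is $C^r$, then so is $dI$, by this formula and Proposition~\ref{prop:comp}. Thus $I$ is smooth.
\end{proof}

\subsection{The Lie group structure}

We give $\EndW:=\id+\CW(X,X)$ the manifold structure defined by the chart $g\mapsto g-\id$.

\begin{thm}\label{thm:lie}
Let $X$ be a Banach space and $\W$ a set of weights on $X$. Then $\EndW$ is a monoid under composition, and its group of units $\DiffW$ is an open subset and a Lie group.
\end{thm}

\begin{proof}
We have
\begin{equation}\label{eq:mult}
 (\id+\gamma)\circ(\id+\eta)=\id+\eta+\cc(\gamma,\eta).
\end{equation}
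So by Proposition~\ref{prop:comp}, $\EndW$ is a monoid with smooth multiplication. By definition, its units are the elements of $\DiffW$. By Proposition~\ref{prop:inv}, the open identity neighborhood $V:=\id+U_\W$ consists of units, and inversion is smooth on it. For a unit $g$, right translation by $g$ is a diffeomorphism of $\EndW$. Hence $V\circ g$ is an open neighborhood of $g$ consisting of units, and on it the inversion $h\mapsto g^{-1}\circ(h\circ g^{-1})^{-1}$ is smooth.
\end{proof}

\section{Regularity}

Throughout this section, $X$ is a Banach space, $\W$ is a set of weights on $X$, and $E:=\CW(X,X)$. For a curve $p$ in $E$ we also write $p_t$ for $p(t)$.

By \eqref{eq:mult}, right translation by $\id+\eta$ is affine in the chart, with linear part $\cc(\cdot,\eta)$. So for $g=\id+u$, problem \eqref{eq:evol} becomes
\begin{equation}\label{eq:chart}
 u'(t)=\cc(p(t),u(t)),\qquad u(0)=0 .
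\end{equation}
We solve it by applying Proposition~\ref{prop:inv} to a second Banach space.

\subsection{The Picard operator as a weighted function}

\begin{defi}
Let $\lambda\ge1$. We let $Z$ be the Banach space $C^1([0,1],X)$, with the norm
\[
 \norm{z}:=\max\Bigl\{\lambda\norm{z(0)},\ \sup_{t\in[0,1]}e^{-\lambda t}\norm{z'(t)}\Bigr\},
\]
which is equivalent to the usual one. Let $\iota\colon X\to Z$ send $x$ to the constant path at $x$, and let $\ev_t\colon Z\to X$ be the evaluation at $t$. For $f\in\W$ we define $\tilde f\colon Z\to\overline\R$ by
\[
 \tilde f(\iota x):=f(x),\qquad \tilde f(z):=0\quad\text{if $z$ is not constant}.
\]
Finally, we put $\widetilde\W:=\{1_Z\}\cup\{\tilde f:f\in\W\}$ and $\widetilde E:=\mathcal C^\infty_{\widetilde\W}(Z,Z)$.
\end{defi}

Integrating the bound $\norm{z'(s)}\le e^{\lambda s}\norm{z}$, we find that
\begin{equation}\label{eq:ev}
 \norm{\ev_t}\le\lambda^{-1}e^{\lambda t}\le e^\lambda,\qquad
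 \norm{\ev_t-\ev_\tau}\le e^\lambda|t-\tau|,\qquad\text{and clearly}\quad\norm{\iota}\le\lambda .
\end{equation}
Two linear maps connect $E$ with $\widetilde E$.

\begin{lem}\label{lem:transfer}
Let $\lambda\ge1$, and let $Z$ and $\widetilde E$ be as above.
\begin{enumerate}
\item\label{it:lift} The formula
\[
 (\Lambda p)(z)(t):=-\int_0^tp_s(z(s))\,ds
\]
defines a continuous linear map $\Lambda\colon C([0,1],E)\to\widetilde E$, and
$\norm{D(\Lambda p)}_0\le\lambda^{-1}\sup_s\norm{Dp_s}_0$.
\item\label{it:restrict} For $t\in[0,1]$, the formula $R_t\Psi:=\ev_t\circ\Psi\circ\iota$ defines a continuous linear map $R_t\colon\widetilde E\to E$. For each $\Psi\in\widetilde E$, the curve $t\mapsto R_t\Psi$ is continuous in $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{it:lift}) For $j\in\N$ and $z\in Z$, define a $j$-linear map $P_j(z)\colon Z^j\to Z$ by
\[
 P_j(z)(z_1,\dots,z_j)(t):=-\int_0^tD^jp_s(z(s))\bigl(z_1(s),\dots,z_j(s)\bigr)\,ds ,
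\]
so that $P_0=\Lambda p$. For continuous $v$, the path $t\mapsto\int_0^tv(s)\,ds$ has norm $\sup_se^{-\lambda s}\norm{v(s)}$ in $Z$. Hence \eqref{eq:ev} gives
\begin{equation}\label{eq:Pj}
 \norm{P_j(z)}\le e^{j\lambda}\sup_s\norm{D^jp_s(z(s))},\qquad
 \norm{P_1(z)}\le\lambda^{-1}\sup_s\norm{Dp_s}_0 .
\end{equation}
In the same way, Taylor's formula for $D^jp_s$ gives, for $y\in Z$,
\[
 \norm{P_j(z+y)-P_j(z)-P_{j+1}(z)(y,\cdot)}\le e^{(j+2)\lambda}\sup_s\norm{p_s}_{j+2}\,\norm{y}^2 .
\]
So $\Lambda p$ is smooth with $D^j(\Lambda p)=P_j$. Applying the first estimate in \eqref{eq:Pj} to arbitrary paths and to constant paths, respectively, we get
\[
 \norm{\Lambda p}_k\le e^{k\lambda}\sup_s\norm{p_s}_k,\qquad
 \norm{\Lambda p}_{\tilde f,k}\le e^{k\lambda}\sup_s\norm{p_s}_{f,k}
\]
for $f\in\W$ and $k\in\N$. This proves (\ref{it:lift}).

(\ref{it:restrict}) We have $D^j(R_t\Psi)(x)=\ev_t\circ D^j\Psi(\iota x)\circ(\iota\times\dots\times\iota)$ and $f(x)=\tilde f(\iota x)$. So by \eqref{eq:ev},
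\[
 \norm{R_t\Psi}_{f,k}\le\lambda^ke^\lambda\norm{\Psi}_{\tilde f,k},\qquad
 \norm{R_t\Psi-R_\tau\Psi}_{f,k}\le\lambda^ke^\lambda|t-\tau|\,\norm{\Psi}_{\tilde f,k}.\qedhere
\]
\end{proof}

\subsection{Solving the equation and conclusion}

\begin{prop}\label{prop:flow}
For $p\in C([0,1],E)$ and $x\in X$, the problem
\begin{equation}\label{eq:ode}
 z'(t)=p_t(z(t)),\qquad z(0)=x
\end{equation}
has a unique solution $z\in C^1([0,1],X)$. Write it as $z(t)=x+u_p(t)(x)$. Then:
\begin{enumerate}
\item\label{it:smooth} $u_p(t)\in E$ for each $t$, and the map $C([0,1],E)\to E$, $p\mapsto u_p(t)$, is smooth.
\item\label{it:curve} $u_p$ is a $C^1$-curve in $E$ that solves \eqref{eq:chart}. It is smooth if $p$ is smooth.
\item\label{it:unit} $\id+u_p(t)\in\DiffW$ for each $t$.
\end{enumerate}
\end{prop}

\begin{proof}
The open sets $\Omega_\lambda:=\{p:\sup_s\norm{Dp_s}_0<\lambda\}$ with $\lambda\ge1$ cover $C([0,1],E)$. Fix $\lambda$ and let $p\in\Omega_\lambda$. By Lemma~\ref{lem:transfer}\,(\ref{it:lift}) we have $\Lambda p\in U_{\widetilde\W}$, so $\id+\Lambda p$ is a diffeomorphism of $Z$ by Lemma~\ref{lem:inverse}. A path $z\in Z$ solves \eqref{eq:ode} if and only if $z+(\Lambda p)(z)=\iota x$. Hence there is exactly one solution, namely $z=\iota x+I(\Lambda p)(\iota x)$. In other words,
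\begin{equation}\label{eq:key}
 u_p(t)=(R_t\circ I\circ\Lambda)(p)\qquad\text{for all }p\in\Omega_\lambda .
\end{equation}

(\ref{it:smooth}) In \eqref{eq:key}, the maps $R_t$ and $\Lambda$ are continuous and linear. The map $I\colon U_{\widetilde\W}\to\widetilde E$ is smooth by Proposition~\ref{prop:inv}, applied to $Z$ and $\widetilde\W$.

(\ref{it:curve}) By \eqref{eq:key} and Lemma~\ref{lem:transfer}\,(\ref{it:restrict}), $u_p$ is a continuous curve in $E$. Hence so is $w_s:=\cc(p(s),u_p(s))$. By \eqref{eq:ode}, we have $u_p(0)=0$ and, pointwise on $X$,
\[
 u_p(\tau)-u_p(t)-(\tau-t)w_t=\int_t^\tau(w_s-w_t)\,ds .
\]
By Lemma~\ref{lem:basic}\,(\ref{it:integral}), every seminorm $\norm{\cdot}_{f,k}$ of this expression is $o(|\tau-t|)$ as $\tau\to t$. Thus $u_p'=w$ in $E$, which is \eqref{eq:chart}. If $p$ is smooth and $u_p$ is $C^r$, then $u_p'=\cc\circ(p,u_p)$ is $C^r$. So $u_p$ is smooth in this case.

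(\ref{it:unit}) Put $g_p(t):=\id+u_p(t)\in\EndW$ and $\check p(s):=-p(1-s)$. If $z$ is an integral curve of $p$, then $s\mapsto z(1-s)$ is an integral curve of $\check p$. Hence $g_{\check p}(1)\circ g_p(1)=\id$. Exchanging $p$ and $\check p$, we see that $g_p(1)$ is a unit of $\EndW$. For general $t$, the path $s\mapsto z(ts)$ is an integral curve of $q(s):=t\,p(ts)$. So $g_p(t)=g_q(1)$ is a unit as well.
\end{proof}

\begin{thm}\label{thm:regular}
Let $X$ be a Banach space and $\W$ a set of weights on $X$. Then $\DiffW$ is a regular Lie group.
\end{thm}

\begin{proof}
Let $p\in C^\infty([0,1],E)$. By Proposition~\ref{prop:flow}\,(\ref{it:curve}) and~(\ref{it:unit}), $\id+u_p$ is a smooth curve in $\DiffW$ that solves \eqref{eq:evol}. Its endpoint depends smoothly on $p$ by Proposition~\ref{prop:flow}\,(\ref{it:smooth}), because the inclusion $C^\infty([0,1],E)\to C([0,1],E)$ is continuous and linear.
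\end{proof}

\begin{rem}
Proposition~\ref{prop:flow} applies to all continuous curves $p$. So the proof shows, for arbitrary $\W$, that $\DiffW$ is even $C^0$-regular: every continuous $p$ has a $C^1$-evolution, whose endpoint is a smooth function on $C([0,1],E)$.
\end{rem}

\begin{rem}
The generality of Section~\ref{sec:lie} is what makes the reduction possible. Even for the rapidly decreasing diffeomorphisms of $\R$, the space $Z$ is infinite-dimensional and the weights $\tilde f$ are discontinuous.
\end{rem}

\end{document}
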